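\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,float,enumitem}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bF}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
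\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tz}{\tilde{\mathbf{z}}}
\newcommand{\tb}{\tilde{\mathbf{b}}}
\newcommand{\uinf}{\mathbf{u}^{(\infty)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}

\title{Observation fields of rational ODE models\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a rational ODE control model with $N$ states and parameters. The functions of these unknowns that are determined by input-output data form its \emph{observation field}. Demin, Pogudin, and Rackauckas recently showed that this field is generated by coefficients of input-output equations and of Lie derivatives. These coefficients can be exponential in number and in size.

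We show that generators can be computed in polynomial time, as straight-line programs, for every rational model. If the field has transcendence degree $r$, a randomized algorithm returns $r+1$ generators. For every model and every $j$, the number of them that need more than $j$ differentiations exceeds the least possible by at most one. A deterministic polynomial-time algorithm returns $N+1$ generators. We also remove the identifiability hypothesis from the known bound on the orders of differentiation.

Finally, we show that simplified generators are a harder target. Expanded generators can have exponential size, minimizing their degree is NP-hard, and deciding whether one parameter is observable is at least as hard as graph isomorphism.
\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{eq:model}
\Sigma=\begin{cases}
\bx'(t)=\bF(\bmu,\bx(t),\bu(t)),\\
\by(t)=\bg(\bmu,\bx(t),\bu(t))
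\end{cases}
\end{equation}
be a model with states $\bx$, parameters $\bmu$, inputs $\bu$, outputs $\by$, and rational right-hand sides. Measurements of $\bu$ and $\by$ often fail to determine $\bmu$ and $\bx$, but they still determine some rational functions of them. These functions form the \emph{observation field} $\cF_\Sigma\subseteq\CC(\bmu,\bx)$~\cite{Bart}. We study the cost of producing generators of this field.

For input-affine models, a procedure based on commutative algebra was given by N\v{e}mcov\'a, Petreczky, and van Schuppen~\cite{NPS}. The general case was solved by Demin, Pogudin, and Rackauckas~\cite{DPR}, whose algorithm rests on two theorems. The first, extending~\cite{WS}, says that the coefficients of an observable function with respect to the inputs are observable~\cite[Theorem~4.1]{DPR}. The second bounds the orders of the Lie derivatives needed to complete a known subfield to $\cF_\Sigma$~\cite[Theorem~4.12]{DPR}. The algorithm takes the known subfield from the input-output equations, provided their coefficients are identifiable. It then adds all coefficients of the Lie derivatives and simplifies the result using~\cite{DP}. It performs well on many applied models, but its worst-case cost is at least exponential.

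Polynomial time was achieved by Sedoglavic~\cite{Sed} for testing \emph{local} observability. His power series method also gives short programs for generators of $\cF_\Sigma$ when there are no inputs. For models with inputs, we know of no polynomial bound on the time needed to find generators.

The main result of this paper (Theorem~\ref{thm:main}) is such a bound for all rational models, with generators represented by straight-line programs. Put $N=|\bmu|+|\bx|$ and $r=\trdeg_\CC\cF_\Sigma$. A randomized polynomial-time algorithm returns $r+1$ generators. Their number and their orders of differentiation are optimal for the given model up to one generator (Remark~\ref{rem:optimal}), and that generator cannot be avoided in general (Example~\ref{ex:sharp}). The largest order never exceeds the bound of~\cite[Theorem~4.12]{DPR} and can be logarithmic in it. A deterministic polynomial-time algorithm returns $N+1$ generators. Neither algorithm uses elimination or Gr\"obner bases.

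The technical core (Theorem~\ref{thm:generate}) is that the coefficients used in~\cite{DPR} can be replaced by $r+1$ \emph{values} at numerical inputs, chosen outside a hypersurface of explicitly bounded degree. In one version, the generators are the first $r+1$ Taylor coefficients of a single scalar signal from a single experiment. Several ideas behind this are classical. That few generic experiments are as informative as all experiments is the theme of Sussmann's universal inputs~\cite{Sus} and of Sontag's theorem~\cite{Son}. Random inputs are used for observability tests in~\cite{Sed,HOPY}, and piecewise constant inputs go back to~\cite{HK}. The mere existence of $r+1$ generators follows from the primitive element theorem.

Our second result (Theorem~\ref{thm:seeds}) concerns the case in which the coefficients of the input-output equations are not identifiable. There the algorithm of~\cite{DPR} gives up the orders supplied by these equations and may differentiate up to $N$ times. We show that those orders suffice for every model if one starts from the first integrals constructed in~\cite{OPPS}.

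One would like to obtain the simplified generators of~\cite{DPR} in polynomial time as well. Theorem~\ref{thm:limits} shows that this is impossible for generators written in expanded form, and gives two hardness results that do not depend on the output format. Our results concern worst-case complexity, and we report no implementation.

Section~\ref{sec:prelim} fixes the notation and states the problem. Section~\ref{sec:informal} explains the method on an example. Section~\ref{sec:formal} contains the theorems and the algorithms. Section~\ref{sec:limits} proves the lower bounds, and Section~\ref{sec:examples} gives examples.

\section{Preliminaries and problem statement}\label{sec:prelim}

Put $n=|\bx|$, $\ell=|\bu|$, $m=|\by|$, and $\bz=(\bmu,\bx)=(z_1,\dots,z_N)$ with $N\geqslant1$. We pad $\bF$ with zeros, so that~\eqref{eq:model} reads $\bz'=\bF(\bz,\bu)$, $\by=\bg(\bz,\bu)$. Write $f_i=F_i/Q$ and $g_i=G_i/Q$ with polynomials $F_i,G_i,Q$. The \emph{Lie derivative} is the derivation
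\[
\cL=\sum_{i=1}^N f_i\frac{\partial}{\partial z_i}+\sum_{j=1}^{\ell}\sum_{k\geqslant0}u_j^{(k+1)}\frac{\partial}{\partial u_j^{(k)}}
\]
of $\CC(\bz,\uinf)$, where $\uinf=(\bu,\bu',\bu'',\dots)$ are indeterminates.

\begin{definition}[Observation field]
The \emph{observable functions} are the elements of $\cO_\Sigma=\CC(\uinf,\bg,\cL\bg,\cL^2\bg,\dots)$. The \emph{observation field} is $\cF_\Sigma=\cO_\Sigma\cap\CC(\bz)$.
\end{definition}

By~\cite[Lemma~4.4]{DPR}, this agrees with the definition through analytic solutions.

A point $\ba\in\CC^\ell$ is \emph{admissible} if the polynomial $Q(\bz,\ba)$ is nonzero. Freezing the input at such a point gives the derivation $D_\ba=\sum_i f_i(\bz,\ba)\,\partial/\partial z_i$ of $\CC(\bz)$. As in~\cite{DPR}, we allow some observable functions to be known in advance.

\begin{definition}[Seed field]
A \emph{seed field} is a subfield $\cE=\CC(\bc)\subseteq\cF_\Sigma$, with $\bc$ a finite tuple, such that $D_\ba\cE\subseteq\cE$ for all admissible $\ba$.
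\end{definition}

The choice $\cE=\CC$ is always possible. The fields in~\cite[Theorem~4.12]{DPR} satisfy $\cL\cE\subseteq\cE$. They are seed fields, because $D_\ba=\cL$ on them.

\begin{notation}
We let $d\geqslant1$ bound the degrees of $Q$, $F_i$, $G_i$ and of the numerators and denominators of $\bc$. We put $\delta=2(N+1)^2d$.
\end{notation}

A \emph{straight-line program} is a sequence of arithmetic operations that starts from the variables and the constant $1$ and never divides by the zero function. In statements about algorithms, the polynomials just listed have integer coefficients and are given by a program without divisions. The \emph{size} $s$ is the length of this program plus $N+\ell+m+|\bc|$. One can always take $d=2^s$. Models written with formulas or sparse polynomials over $\QQ$ are converted to this form in polynomial time. Time is measured in bit operations.

\medskip
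\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Main problem}
\begin{description}[itemsep=0pt,topsep=3pt]
\item[Given:] a model $\Sigma$ and a seed field $\cE$ (possibly $\CC$), of size $s$.
\item[Find:] in time polynomial in $s$, a straight-line program computing generators of $\cF_\Sigma$ over $\cE$.
\end{description}
\end{minipage}}

\section{Informal description of the method}\label{sec:informal}

We use the following model with $n$ states and $n$ inputs:
\begin{equation}\label{eq:running}
x_i'=\mu_{i1}u_1+\dots+\mu_{in}u_n\quad(1\leqslant i\leqslant n),\qquad y=x_1\cdots x_n.
\end{equation}
If the inputs have integrals $b_1,\dots,b_n$ over a time interval, the output at the end of the interval is
\[
p(\bb)=\prod_{i=1}^n(x_i+\mu_{i1}b_1+\dots+\mu_{in}b_n).
\]
The observation field is generated by the coefficients of $p$ as a polynomial in $\bb$. A product determines its factors up to order and scaling, so $r=n(n+1)-(n-1)=n^2+1$.

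\paragraph{Values instead of coefficients.}
The input-output equation of~\eqref{eq:running} has order $n$. Hence Step~2 of~\cite[Algorithm~1]{DPR}, as stated, lists the coefficients of $g,\cL g,\dots,\cL^ng$. Up to constant factors, these include all $\binom{2n}{n}$ coefficients of $p$. One of them is the permanent of $(\mu_{ij})$, which is $\#$P-hard to evaluate~\cite{Val}. By contrast, a value of $p$ costs $O(n^2)$ operations and is also observable. Values at random points stay algebraically independent until there are $r$ of them, and the next value is a primitive element. So $n^2+2$ values generate the field.

\paragraph{Keeping the orders low.}
A general model has no closed-form solution, so we truncate Taylor series. We apply $j$ constant inputs for times $t_1,\dots,t_j$ and keep the terms of the output of degree at most $j$ in these times. The truncation contains all derivatives $D_{\ba_1}\cdots D_{\ba_i}g$ with $i\leqslant j$ among its coefficients. It can nevertheless be evaluated by power series arithmetic, without computing these derivatives separately.

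\paragraph{Choosing the points.}
We show that the bad choices of inputs and times lie on a hypersurface of singly exponential degree. Random integers with polynomially many digits therefore avoid it with high probability. An explicit sequence obtained by repeated squaring also avoids the bad choices, which gives the deterministic algorithm.

\section{Formal description of the method}\label{sec:formal}

\subsection{Replacing coefficients by values}

We begin with the form of~\cite[Theorem~4.1]{DPR} that we need. We include a short proof based on a commutator identity.

\begin{proposition}[cf.~{\cite[Theorem~4.1]{DPR}}]\label{prop:split}
We have $\cO_\Sigma=\cF_\Sigma(\uinf)$. Moreover, $\cF_\Sigma$ is the smallest extension of $\CC$ in $\CC(\bz)$ that contains $\bg(\bz,\ba)$ and is stable under $D_\ba$ for all admissible $\ba$.
\end{proposition}

Let $\cM\supseteq\CC$ be a field, $\bb$ a finite tuple of indeterminates, and $p\in\cM(\bb)$. Write $p=A/B$ with $A,B\in\cM[\bb]$ coprime and $B$ monic for a fixed monomial order. This form is unique and does not change when $\cM$ is enlarged. The \emph{coefficients of $p$} are those of $A$ and $B$.

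\begin{lemma}\label{lem:values}
Let $\CC\subseteq\cK\subseteq\cM$ be a subfield, and let $U\subseteq\CC^{|\bb|}$ be a Zariski dense set on which $B$ has no zero. The following are equivalent: \textup{(i)} $p\in\cK(\bb)$; \textup{(ii)} the coefficients of $p$ lie in $\cK$; \textup{(iii)} $p(U)\subseteq\cK$.
\end{lemma}

\begin{proof}
Uniqueness gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii). Consider the conditions $\tilde A(\bb^*)=p(\bb^*)\tilde B(\bb^*)$, $\bb^*\in U$, on polynomials $\tilde A,\tilde B$ of degree at most $\max(\deg A,\deg B)$. They form a linear system over $\cK$ with a nonzero solution over $\cM$, hence with one over $\cK$. For that solution, $\tilde AB-A\tilde B$ vanishes on $U$. Expanding it in a $\CC$-basis of $\cM$ shows that it is zero. Thus $\tilde B\ne0$ and $p=\tilde A/\tilde B\in\cK(\bb)$.
\end{proof}

For $w\in\CC(\bz)$, the value of $\cL w$ at $\bu=\ba$ is $D_\ba w$. So, for $\CC\subseteq\cK\subseteq\CC(\bz)$,
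\begin{equation}\label{eq:frozen}
\cL w\in\cK(\bu)\iff D_\ba w\in\cK\ \text{ for all admissible }\ba.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
The field $\cO_\Sigma$ lies in a finitely generated extension of $\CC(\uinf)$, so it is finitely generated over $\CC(\uinf)$. For large $k$, the derivation $\partial/\partial u_j^{(k)}$ kills the generators and therefore preserves $\cO_\Sigma$. Since $\bF$ involves no derivatives of $\bu$,
\[
\Bigl[\frac{\partial}{\partial u_j^{(k+1)}},\cL\Bigr]=\frac{\partial}{\partial u_j^{(k)}}\qquad(k\geqslant0).
\]
By descending induction, every $\partial/\partial u_j^{(k)}$ preserves $\cO_\Sigma$.

Let $p(\bz,\mathbf w)\in\cO_\Sigma$, where $\mathbf w$ is a finite part of $\uinf$. The Taylor series $S$ of $p(\bz,\mathbf w+\bb)$ in $\bb$ has coefficients in $\cO_\Sigma$. For polynomials $\tilde A,\tilde B$ in $\bb$ of suitably bounded degree, the equation $\tilde BS=\tilde A$ is a linear system over $\cO_\Sigma$ with a nonzero solution over $\CC(\bz,\uinf)$. It then has one over $\cO_\Sigma$, so $p(\bz,\mathbf w+\bb)\in\cO_\Sigma(\bb)$. Shifting $\bb$ by $-\mathbf w$ gives $p(\bz,\bb)\in\cO_\Sigma(\bb)$. By Lemma~\ref{lem:values}, the coefficients of $p(\bz,\bb)$ lie in $\cO_\Sigma\cap\CC(\bz)$. This proves the first claim.

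By Lemma~\ref{lem:values} and~\eqref{eq:frozen}, a field $\cK$ contains all $\bg(\bz,\ba)$ and is stable under all $D_\ba$ exactly when $\cK(\uinf)$ contains $\bg$ and is stable under $\cL$. This holds for $\cK=\cF_\Sigma$. Whenever it holds, $\cF_\Sigma\subseteq\cK(\uinf)\cap\CC(\bz)=\cK$.
\end{proof}

\subsection{Generating the observation field by few functions}

Fix a seed field $\cE$. In this subsection we construct two short lists of generators.

\begin{notation}[Orders]\label{not:orders}
For $j\geqslant0$, let $W_j$ be the $\CC$-span of the functions
\[
D_{\ba_1}\cdots D_{\ba_i}\,g_\nu(\bz,\ba_0),\qquad 0\leqslant i\leqslant j,\quad 1\leqslant\nu\leqslant m,\quad \ba_0,\dots,\ba_i\text{ admissible}.
\]
Put $\cF_{-1}=\cE$ and $\cF_j=\cE(W_j)$. The elements of $\cF_j$ are said to have \emph{order at most $j$}. We have $D_\ba\cF_j\subseteq\cF_{j+1}$, and $\bigcup_j\cF_j=\cF_\Sigma$ by Proposition~\ref{prop:split}. Put
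\[
r=\trdeg_\cE\cF_\Sigma,\qquad r_j=\trdeg_\cE\cF_j,\qquad \rho=\min\{j\geqslant-1\mid r_j=r_{j+1}\}.
\]
Finally, let $j_i=\min\{j\mid r_j\geqslant i\}$ for $1\leqslant i\leqslant r$, and let $j_{r+1}=\rho+1$.
\end{notation}

\begin{definition}[Switching list]
For indeterminates $\bb=(\ba_0,\dots,\ba_j,t_1,\dots,t_j,\lambda_1,\dots,\lambda_m)$, put
\begin{equation}\label{eq:probe}
p_j(\bz,\bb)=\sum_{\nu=1}^m\lambda_\nu\sum_{k_1+\dots+k_j\leqslant j}\frac{t_1^{k_1}\cdots t_j^{k_j}}{k_1!\cdots k_j!}\,D_{\ba_1}^{k_1}\cdots D_{\ba_j}^{k_j}\,g_\nu(\bz,\ba_0).
\end{equation}
The \emph{switching list} is $\bigl(p_{j_1}(\bz,\bb_1),\dots,p_{j_{r+1}}(\bz,\bb_{r+1})\bigr)$, where $\bb_1,\dots,\bb_{r+1}$ are disjoint tuples. Together these tuples are its \emph{auxiliary variables}.
\end{definition}

\begin{definition}[Taylor list]
Extend $\cL$ to new inputs $\bv=(v_1,\dots,v_m)$, and put $\eta_k=\cL^k(v_1g_1+\dots+v_mg_m)$. The \emph{Taylor list of order $R$} is $(\eta_0,\dots,\eta_R)$. Its auxiliary variables are the derivatives of $\bu$ and $\bv$ of orders $0,\dots,R$.
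\end{definition}

Giving values to these variables amounts to choosing a polynomial input $\bu(t)$ and polynomial weights $\bv(t)$. Then $\eta_k$ becomes the $k$-th derivative at $t=0$ of the scalar signal $\bv(t)\cdot\by(t)$.

\begin{theorem}\label{thm:generate}
For every model~\eqref{eq:model} and every seed field $\cE$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $0=r_{-1}<r_0<\dots<r_\rho=r$ and $\cF_{\rho+1}=\cF_\Sigma$. In particular, $\rho+1\leqslant r\leqslant N$.
\item Let $\bp(\bz,\bb)$ be the switching list, or the Taylor list of order $R$ with $r\leqslant R\leqslant N$, where $\bb$ denotes all its auxiliary variables. There is a nonzero $\Delta\in\CC[\bb]$ of degree at most $2(2\delta)^{2N+|\bb|}$ such that, whenever $\Delta(\bb^*)\neq0$, the input values in $\bb^*$ are admissible and
\[
\cF_\Sigma=\cE\bigl(\bp(\bz,\bb^*)\bigr).
\]
\end{enumerate}
\end{theorem}

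Part (a) is a precise form of the stopping rule in~\cite[Remark~4.21]{DPR}. The new statement is (b).

\begin{remark}[Optimality for each model]\label{rem:optimal}
By Lemma~\ref{lem:values} and~\eqref{eq:frozen}, the field $\cF_0(\uinf)$ contains $\bg$, the field $\cF_j(\uinf)$ is closed under taking coefficients and values with respect to the inputs, and
\begin{equation}\label{eq:step}
\cL\bigl(\cF_j(\uinf)\bigr)\subseteq\cF_{j+1}(\uinf).
\end{equation}
So any function of $\bz$ obtained from $\bc$ and $\bg$ by arithmetic, coefficient extraction, and at most $j$ nested Lie derivatives has order at most $j$. For each $j\geqslant-1$, every generating set of $\cF_\Sigma$ over $\cE$ has at least $\trdeg_{\cF_j}\cF_\Sigma=r-r_j$ elements outside $\cF_j$. The specialized switching list has at most $r-r_j+1$, because its $i$-th element lies in $W_{j_i}$.
\end{remark}

The proof uses three lemmas. The first is a standard argument (cf.~\cite{Sed} and~\cite[Lemma~4.16]{DPR}).

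\begin{lemma}\label{lem:stable}
Let $D$ be a derivation of a field of characteristic zero, and let $\cK\subseteq\cM$ be subfields. If $\cM$ is algebraic over $\cK$ and $D\cK\subseteq\cM$, then $D\cM\subseteq\cM$.
\end{lemma}

\begin{proof}
Let $P=\sum_i\gamma_iX^i$ be the minimal polynomial of $w\in\cM$ over $\cK$. Then $P'(w)\,Dw=-\sum_i(D\gamma_i)w^i$, and $P'(w)\ne0$.
\end{proof}

\begin{lemma}\label{lem:next}
Let $\CC\subseteq\cK\subseteq\cM$ be fields, and suppose that the coefficients of $p\in\cM(\bb)$ generate $\cM$ over $\cK$. If $\cM$ is not algebraic over $\cK$, then $p$ is transcendental over $\cK(\bb)$. Otherwise $\cK(\bb,p)=\cM(\bb)$.
\end{lemma}

\begin{proof}
Let $\cK'$ be the algebraic closure of $\cK$ in $\cM$. Then $\cK'(\bb)$ is algebraically closed in $\cM(\bb)$. If $p$ is algebraic over $\cK(\bb)$, it lies in $\cK'(\bb)$, and Lemma~\ref{lem:values} gives $\cM=\cK'$.

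If $\cM$ is algebraic over $\cK$, it is finite and separable. The $\cK(\bb)$-embeddings of $\cM(\bb)$ into an algebraic closure are induced by the $\cK$-embeddings of $\cM$. One that fixes $p$ fixes its coefficients, so it is the identity. Hence $p$ is a primitive element.
\end{proof}

The third lemma passes from indeterminates to numbers.

\begin{lemma}\label{lem:special}
Let $\CC\subseteq\cK\subseteq\CC(\bz)$ be a field. Let $\bp=(P_1/q_1,\dots,P_e/q_e)$, where $P_i,q_i\in\CC[\bz,\bb]$ have degree at most $\delta$, and suppose that $\CC(\bb,\bp)=\cK(\bb)$. Put $q=q_1\cdots q_e$ and define the sets of complex points
\begin{align*}
V&=\{(\bz,\tz,\bb)\mid P_i(\bz,\bb)q_i(\tz,\bb)=P_i(\tz,\bb)q_i(\bz,\bb)\text{ for all }i\},\\
Z&=\{(\bz,\bb)\mid\exists\,\tz,\tb\colon\ (\bz,\tz,\bb)\in V,\ q(\tz,\bb)\neq0,\ (\bz,\tz,\tb)\notin V\}.
\end{align*}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some nonzero $H\in\CC[\bz,\bb]$ of degree at most $(2\delta)^{2N+|\bb|}$ vanishes on $Z$.
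\item If the polynomial $q(\bz,\bb^*)$ is nonzero and $\{\bz\mid(\bz,\bb^*)\in Z\}$ is not Zariski dense in $\CC^N$, then $\CC(\bp(\bz,\bb^*))=\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y$ be an irreducible component of $V$ that dominates the $(\bz,\bb)$-space and on which $q(\tz,\bb)$ is not identically zero. In the function field of $Y$, the elements $\bz,\bb$ are algebraically independent and $\bp(\bz,\bb)=\bp(\tz,\bb)$.

Take $w_1/w_2\in\cK$ with $w_1,w_2\in\CC[\bz]$. By hypothesis, there are polynomials $A,B$ with $B(\bb,\bp)\ne0$ and
\[
w_1B(\bb,\bp)=w_2A(\bb,\bp)\quad\text{in }\CC[\bz,\bb,1/q].
\]
On $Y$, this identity holds both at $\bz$ and at $\tz$, with the same value of $A$ and the same nonzero value of $B$. Hence $w_1(\bz)w_2(\tz)=w_1(\tz)w_2(\bz)$ on $Y$. By Lemma~\ref{lem:values}, we may take $w_1=P_i(\bz,\tb)$ and $w_2=q_i(\bz,\tb)$ for any $\tb$ such that the polynomial $q(\bz,\tb)$ is nonzero. Such $\tb$ are dense. Therefore $(\bz,\tz,\tb)\in V$ for every $(\bz,\tz,\bb)\in Y$ and every $\tb$.

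It follows that $Z$ is covered by the projections of the components of $V$ that do not dominate the $(\bz,\bb)$-space. We now use three standard degree bounds~\cite{Heintz,HS}. The degrees of the components of a set defined in $\CC^k$ by polynomials of degree at most $2\delta$ sum to at most $(2\delta)^k$. Taking the closure of a linear projection does not increase the degree. A proper irreducible subvariety lies in a hypersurface of no larger degree. The product of the equations of these hypersurfaces is the required $H$.

(ii) Put $\cK^*=\CC(\bp(\bz,\bb^*))$. Lemma~\ref{lem:values} gives $\cK^*\subseteq\cK$. Fix $\tb$ such that the polynomial $q(\bz,\tb)$ is nonzero. There is a dense open set $U\subseteq\CC^N$ on which $q(\bz,\bb^*)q(\bz,\tb)\ne0$ and $(\bz,\bb^*)\notin Z$. By the definition of $Z$, the map $\bp(\cdot,\tb)$ is constant on the fibers of the restriction of $\bp(\cdot,\bb^*)$ to $U$. In characteristic zero, a regular function that is constant on the fibers of a dominant morphism of irreducible varieties belongs to the function field of the target~\cite[AG.18.2]{Borel}. So the entries of $\bp(\bz,\tb)$ lie in $\cK^*$. By Lemma~\ref{lem:values}, the entries of $\bp$ lie in $\cK^*(\bb)$. Thus $\cK(\bb)\subseteq\cK^*(\bb)$, and $\cK\subseteq\cK^*$.
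\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generate}]
(a) The field $\cF_{\rho+1}$ is algebraic over $\cF_\rho$, so Lemma~\ref{lem:stable} shows that it is stable under every $D_\ba$. It contains $W_0$, so it equals $\cF_\Sigma$ by Proposition~\ref{prop:split}. The rest follows from the definition of $\rho$.

(b) We first prove, for both lists, that
\begin{equation}\label{eq:generic}
\cE(\bb,\bp)=\cF_\Sigma(\bb).
\end{equation}

\emph{The switching list.} The values of $p_j$ at points with admissible $\ba_0,\dots,\ba_j$ lie in $W_j$. They span $W_j$, because $p_j$ is a polynomial in the $t$'s and $\lambda$'s, and its coefficient at $\lambda_\nu t_1\cdots t_i$ is $D_{\ba_1}\cdots D_{\ba_i}g_\nu(\bz,\ba_0)$. By Lemma~\ref{lem:values}, the coefficients of $p_j$ with respect to all its auxiliary variables generate $\cF_j$ over $\cE$. For $0\leqslant i\leqslant r$, put
\[
\cK_i=\cE\bigl(\bb_1,\dots,\bb_i,\ p_{j_1}(\bz,\bb_1),\dots,p_{j_i}(\bz,\bb_i)\bigr),\qquad
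\cM_i=\cF_{j_{i+1}}(\bb_1,\dots,\bb_i).
\]
Then $\cK_i\subseteq\cM_i$, and Lemma~\ref{lem:next} applies to this extension and to $p_{j_{i+1}}(\bz,\bb_{i+1})$. We claim that $\cK_i$ has transcendence degree $i$ over $\cE(\bb_1,\dots,\bb_i)$. This is clear for $i=0$. If it holds for some $i<r$, then $\cM_i$ is not algebraic over $\cK_i$, because $r_{j_{i+1}}\geqslant i+1$. The lemma then gives the claim for $i+1$. Consequently $\cM_r=\cF_\Sigma(\bb_1,\dots,\bb_r)$ is algebraic over $\cK_r$, and the second part of the lemma gives~\eqref{eq:generic}.

\emph{The Taylor list.} Consider the model with the same dynamics, inputs $(\bu,\bv)$, and the single output $\eta_0$. The values of $\eta_0$ at constant inputs span $W_0$. By Proposition~\ref{prop:split}, this model has observation field $\cF_\Sigma$, and its observable functions form the field $\cF_\Sigma(\uinf,\bv^{(\infty)})$. For $k\geqslant-1$, put $\cA_k=\cE(\uinf,\bv^{(\infty)},\eta_0,\dots,\eta_k)$. By~\eqref{eq:frozen}, $\cL\cA_{k-1}\subseteq\cA_k$. All these fields have transcendence degree at most $r$ over $\cA_{-1}$, so $\cA_k$ is algebraic over $\cA_{k-1}$ for some $0\leqslant k\leqslant r$. By Lemma~\ref{lem:stable}, this $\cA_k$ is stable under $\cL$. Hence $\cA_R=\cF_\Sigma(\uinf,\bv^{(\infty)})$. Intersecting both sides with $\CC(\bz,\bb)$ removes the input derivatives of order above $R$ and gives~\eqref{eq:generic}.

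\emph{Degrees.} For a derivation $D$ and polynomials $P,S$, we have
\begin{equation}\label{eq:recurrence}
D\Bigl(\frac{P}{S^k}\Bigr)=\frac{S\cdot(SD)(P)-kP\cdot(SD)(S)}{S^{k+2}}.
\end{equation}
Take $S=\prod_{i=0}^jQ(\bz,\ba_i)$. Then $S$, the functions $Sg_\nu(\bz,\ba_0)$, and the coefficients of the derivations $SD_{\ba_i}$ are polynomials of degree at most $(j+1)d$. By~\eqref{eq:recurrence}, $S^{2j+1}p_j$ is a polynomial of degree at most $(2j+1)(j+1)d+j+1$. Likewise, $Q^{2k+1}\eta_k$ is a polynomial of degree at most $(2k+1)d+1$. For $j,k\leqslant N$, these numerators and the corresponding denominators have degree at most $\delta$.

By~\eqref{eq:generic}, Lemma~\ref{lem:special} applies to $\cK=\cF_\Sigma$ and the tuple $(\bc,\bp)$. Let $\Delta$ be a nonzero coefficient of $Hq$ as a polynomial in $\bz$. The denominators of $\bc$ do not involve $\bb$, so
\[
\deg\Delta\leqslant(2\delta)^{2N+|\bb|}+(N+1)\delta\leqslant2(2\delta)^{2N+|\bb|}.
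\]
If $\Delta(\bb^*)\ne0$, then $H(\bz,\bb^*)q(\bz,\bb^*)$ is a nonzero polynomial. So the input values in $\bb^*$ are admissible, and Lemma~\ref{lem:special}(ii) finishes the proof.
\end{proof}

\subsection{Removing the identifiability hypothesis}

For $\bh=(h_1,\dots,h_m)$ with $h_i\geqslant-1$, write $\cL^{\leqslant\bh}\bg$ for the tuple of all $\cL^kg_i$ with $0\leqslant k\leqslant h_i$. The order bound of~\cite[Theorem~4.12 and Lemma~4.16]{DPR} rests on the following condition:
\begin{equation}\label{eq:profile}
\cL^{h_i+1}g_i\text{ is algebraic over }\cE(\cL^{\leqslant\bh}\bg,\uinf)\text{ for every }i.
\end{equation}

Differential elimination yields a \emph{parametric profile} $\bh$ for $\CC(\bmu)$ and \emph{input-output equations} $\Psi_1,\dots,\Psi_m$~\cite[Definition~4.13]{DPR}. This means that $\cL^{\leqslant\bh}\bg$ is algebraically independent over $\CC(\bmu,\uinf)$, and that $\Psi_i$ is a differential polynomial in $\by,\bu$ over $\CC(\bmu)$ which vanishes at $\by=\bg$, has order $h_i+1$ in $y_i$, and has order at most $h_j$ in every other $y_j$. In~\cite[Algorithm~1]{DPR}, this profile is used only if the coefficients of the $\Psi_i$ are observable.

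To avoid this condition, we use a field introduced in~\cite{OPPS} for computing identifiable functions of parameters. For each $i$, let $\omega_1,\dots,\omega_e$ be the monomials of $\Psi_i$ evaluated at $\by=\bg$, and form the Wronskian matrix $(\cL^k\omega_\alpha)_{0\leqslant k<e,\,1\leqslant\alpha\leqslant e}$. Let $\cE_\Psi$ be generated over $\CC$ by the entries of the reduced row echelon forms of these $m$ matrices.

\begin{theorem}\label{thm:seeds}
For every model and every parametric profile $\bh$ for $\CC(\bmu)$, the field $\cE_\Psi$ is a seed field consisting of first integrals, and it satisfies~\eqref{eq:profile}. The field $\cF_\Sigma$ is generated over $\cE_\Psi$ by the coefficients of $\cL^{\leqslant\bh+1}\bg$. It is also generated over $\cE_\Psi$ by at most $n+1$ elements of $W_{\max h_i+1}$.
\end{theorem}

Unlike the switching list, $\cE_\Psi$ requires elimination, and we claim no polynomial bound for computing it. The next lemma also compares Theorem~\ref{thm:generate} with the bound of~\cite{DPR}.

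\begin{lemma}\label{lem:compare}
If a seed field $\cE$ satisfies~\eqref{eq:profile}, then $\cO_\Sigma=\cE(\cL^{\leqslant\bh+1}\bg,\uinf)$, $\rho\leqslant\max_ih_i$, and $r\leqslant\sum_i(h_i+1)$.
\end{lemma}

\begin{proof}
Put $\cK=\cE(\cL^{\leqslant\bh}\bg,\uinf)$ and $\cM=\cE(\cL^{\leqslant\bh+1}\bg,\uinf)$. By~\eqref{eq:frozen} and Lemma~\ref{lem:stable}, $\cM$ is stable under $\cL$. So $\cM=\cO_\Sigma=\cF_\Sigma(\uinf)$, and this field is algebraic over $\cK$. This bounds $r$. By~\eqref{eq:step}, $\cK\subseteq\cF_{\max h_i}(\uinf)$, so $r_{\max h_i}=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seeds}]
Fix $i$, and let $K$ be the kernel of the Wronskian matrix over $\CC(\bz,\uinf)$. Once a row $(\cL^k\omega_\alpha)_\alpha$ is a combination of the earlier rows, differentiation shows that all later rows are too. Hence $K$ consists of the vectors $\gamma$ with $\sum_\alpha\gamma_\alpha\cL^k\omega_\alpha=0$ for all $k\geqslant0$. Differentiating these equalities shows that $K$ is stable under entrywise application of $\cL$.

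Take the basis of $K$ given by the reduced row echelon form. Each basis vector $\gamma$ has entries $0$ or $1$ in the free positions. Then $\cL\gamma\in K$ vanishes in all free positions, so $\cL\gamma=0$. Thus $\cL$ vanishes on $\cE_\Psi$. A function $w$ with $\cL w=0$ does not involve the inputs: if $u_j^{(k)}$ were the highest derivative of $u_j$ in $w$, then $u_j^{(k+1)}$ would occur in $\cL w$. Since $\cE_\Psi\subseteq\cO_\Sigma$ by construction, $\cE_\Psi$ is a seed field.

Each basis vector is the coefficient vector of a differential polynomial over $\cE_\Psi$ that vanishes at $\by=\bg$. In this polynomial, substitute Lie derivatives for all output derivatives except $y_i^{(h_i+1)}$. The result is a univariate polynomial over $\cE_\Psi(\cL^{\leqslant\bh}\bg,\uinf)$ with the root $\cL^{h_i+1}g_i$. The same substitution in $\Psi_i$ gives a nonzero polynomial, by the independence of $\cL^{\leqslant\bh}\bg$. That polynomial is a linear combination of the former ones, because the coefficient vector of $\Psi_i$ lies in $K$. So one of them is nonzero, which proves~\eqref{eq:profile}.

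Lemmas~\ref{lem:compare} and~\ref{lem:values} now give the statement about coefficients. The independence of $\cL^{\leqslant\bh}\bg$ gives $\sum_i(h_i+1)\leqslant n$. So the last statement follows from Lemma~\ref{lem:compare} and Theorem~\ref{thm:generate}.
\end{proof}

\subsection{Main algorithm}

Theorem~\ref{thm:generate} leads to the following algorithm. Here $J$ denotes the Jacobian matrix with respect to $\bz$.

\begin{algorithm}[H]
\caption{Generators of the observation field}\label{alg:main}
\begin{description}[itemsep=0pt]
\item[Input:] a model $\Sigma$, a seed field $\cE=\CC(\bc)$, and $0<\varepsilon<1$.
\item[Output:] a straight-line program for generators of $\cF_\Sigma$ over $\cE$.
\end{description}
\begin{enumerate}[label=\textbf{(Step~\arabic*)},leftmargin=*,align=left,itemsep=3pt]
\item For $j=0,\dots,N$, take $N$ disjoint tuples of indeterminates and compute
\[
r_j=\rank J\bigl(\bc,p_j(\bz,\bb_1),\dots,p_j(\bz,\bb_N)\bigr)-\rank J(\bc),
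\]
with total error probability at most $\varepsilon/2$. Read off $\rho$, $r$, and $j_1,\dots,j_{r+1}$.
\item Let $\bp(\bz,\bb)$ be the switching list. Draw the entries of $\bb^*$ independently and uniformly from $\{1,\dots,2^\beta\}$, where $\beta$ is the least integer with $2^\beta\geqslant4(2\delta)^{2N+|\bb|}/\varepsilon$.
\item Return the program of Lemma~\ref{lem:slp} for $\bp(\bz,\bb^*)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\Sigma$ and $\cE$ have size $s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Algorithm~\ref{alg:main} runs in time polynomial in $s$ and $\log(1/\varepsilon)$. With probability at least $1-\varepsilon$, it returns $r+1$ generators of $\cF_\Sigma$ over $\cE$, the $i$-th of which lies in $W_{j_i}$.
\item There is an integer polynomial $T=T(s)$, independent of the model, such that the Taylor list of order $N$, evaluated at $b_i^*=2^{2^{Ti}}$ \textup{(}$1\leqslant i\leqslant|\bb|$\textup{)}, generates $\cF_\Sigma$ over $\CC$. A straight-line program for these $N+1$ generators can be constructed in deterministic polynomial time.
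\end{enumerate}
\end{theorem}

We first construct the programs. For the Taylor list this is the usual power series computation, as in~\cite{Sed}.

\begin{lemma}\label{lem:slp}
One can construct, in time polynomial in $s$, $j$, and $R$, straight-line programs in $(\bz,\bb)$ of length $O(s(R+1)^2)$ for $(\eta_0,\dots,\eta_R)$ and of length $O(s(j+1)^5)$ for $p_j$. They divide only by positive integers and by $Q(\bz,\bu)$, respectively $Q(\bz,\ba_i)$.
\end{lemma}

\begin{proof}
Let $A$ be a commutative $\QQ$-algebra. Consider the equation $d\xi/d\tau=\bF(\xi,\bu(\tau))$ in $A[[\tau]]^N$, where $\xi(0)$ and $\bu(\tau)$ are given and $Q(\xi(0),\bu(0))$ is invertible. Run the program for $\bF$ on power series, one coefficient at a time. Once $\xi$ is known modulo $\tau^{k+1}$, the coefficient of $\tau^k$ in each intermediate result costs $O(k+1)$ operations, and this yields the coefficient of $\tau^{k+1}$ in $\xi$. So $\xi$ and $\bg(\xi,\bu(\tau))$ are found modulo $\tau^{R+1}$ with $O(s(R+1)^2)$ operations in $A$. Apart from integers, only $Q(\xi(0),\bu(0))$ is inverted.

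For the Taylor list, take $A=\QQ(\bz,\bb)$ and $\xi(0)=\bz$. Put $\bu(\tau)=\sum_{k\leqslant R}\bu^{(k)}\tau^k/k!$, and define $\bv(\tau)$ in the same way. For $k\leqslant R$, the coefficient of $\tau^k$ in $\bv(\tau)\cdot\bg(\xi,\bu(\tau))$ is $\eta_k/k!$.

For $p_j$, take $A=\QQ(\bz,\bb)[\theta]/(\theta^{j+1})$. The maps
\[
\Phi_i=\exp(\theta t_1D_{\ba_1})\cdots\exp(\theta t_iD_{\ba_i}),\qquad 0\leqslant i\leqslant j,
\]
are ring automorphisms of $A$ that fix $\bb$ and $\theta$ and reduce to the identity modulo $\theta$. The series $\sum_kD_{\ba_i}^k(\bz)\tau^k/k!$ solves the equation above with the constant input $\ba_i$. Hence so does
\[
\xi(\tau)=\sum_k\Phi_{i-1}(D_{\ba_i}^k\bz)\,\frac{\tau^k}{k!}.
\]
We have $\xi(0)=\Phi_{i-1}(\bz)$ and $\xi(\theta t_i)=\Phi_i(\bz)$. So $\Phi_j(\bz)$ is obtained by solving $j$ equations modulo $\tau^{j+1}$. By~\eqref{eq:probe}, $p_j$ is the sum of the coefficients of $1,\theta,\dots,\theta^j$ in $\sum_\nu\lambda_\nu g_\nu(\Phi_j(\bz),\ba_0)$. This takes $O(s(j+1)^3)$ operations in $A$, each costing $O((j+1)^2)$ field operations. Apart from integers, the inverted elements are congruent to some $Q(\bz,\ba_i)$ modulo $\theta$.
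\end{proof}

For part (b) we use the following form of effective quantifier elimination~\cite{FGM}. Its use to replace generic points by rapidly growing sequences follows Koiran~\cite{Koiran}.

\begin{quote}
There is a polynomial $\pi$ with the following property. Consider an existential formula over $\CC$ with at most $k$ variables, built from at most $k$ integer polynomials whose degrees and coefficient bit lengths are at most $2^k$. It is equivalent to a Boolean combination of equations given by integer polynomials whose degrees and coefficient bit lengths are less than $2^{\pi(k)}$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lem:next}, each new copy of $p_j$ raises the transcendence degree over $\cE(\bb_1,\dots,\bb_N)$ by one until it reaches $r_j\leqslant N$. The Jacobian criterion then gives the formula in Step~1. Differentiating the programs of Lemma~\ref{lem:slp} instruction by instruction gives programs of polynomial length for the matrix entries. Gaussian elimination reduces each rank computation to polynomially many zero tests for programs of polynomial length. After numerators and denominators are separated, each test takes randomized polynomial time~\cite{IM}. Repetition makes the total error probability at most $\varepsilon/2$.

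Suppose that Step~1 is correct. By the Schwartz--Zippel lemma~\cite{Schwartz}, $\Delta(\bb^*)=0$ with probability at most $\deg\Delta/2^\beta\leqslant\varepsilon/2$. Otherwise Theorem~\ref{thm:generate} shows that the program never divides by zero and computes generators. Finally, $|\bb|$ and $\log\delta$ are polynomial in $s$, so $\beta$ is polynomial in $s$ and $\log(1/\varepsilon)$. Each entry of $\bb^*$ costs $O(\beta)$ instructions.

(b) Take $\cE=\CC$ and $R=N$. The sums of the absolute values of the coefficients of $Q,F_i,G_i$ are at most $2^{2^s}$. By~\eqref{eq:recurrence}, the integer polynomials $Q^{2k+1}\eta_k$ and $Q^{2k+1}$, $k\leqslant N$, have degrees and coefficient bit lengths $2^{O(s)}$. So the set $Z$ of Lemma~\ref{lem:special} is defined by an existential formula with $O(s^2)$ variables and $O(s)$ polynomials obeying such bounds. Hence, for a suitable polynomial $T=T(s)$, the set $Z$ is a Boolean combination of equations $H_\alpha=0$, where the $H_\alpha$ are nonzero integer polynomials of degree less than $2^T$ with coefficients less than $2^{2^T}$ in absolute value. We enlarge $T$ so that $Q$ obeys the same bounds.

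The dense open set on which no $H_\alpha$ vanishes is either contained in $Z$ or disjoint from $Z$. By Lemma~\ref{lem:special}(i), it is disjoint from $Z$.

Let $P(\bb)$ be a nonzero coefficient of $Q$ or of some $H_\alpha$ with respect to $\bz$. The substitution $b_i=X^{2^{T(i-1)}}$ sends distinct monomials of $P$ to distinct powers of $X$. By Cauchy's bound, the roots of the resulting polynomial are less than $2^{2^T}$ in absolute value. Taking $X=2^{2^T}$ gives $P(\bb^*)\neq0$. Thus $Q$ and all $H_\alpha$ remain nonzero at $\bb=\bb^*$, and Lemma~\ref{lem:special}(ii) applies. The program computes $\bb^*$ by $T|\bb|$ squarings and then follows Lemma~\ref{lem:slp}.
\end{proof}

\section{Limits of simplification}\label{sec:limits}

The last step of~\cite[Algorithm~1]{DPR} aims at expanded generators of low degree, and its output contains every observable state and parameter~\cite[Remark~4.22]{DPR}. Our generators need not have these properties. We show that each of the three is an obstacle to polynomial time. In this section $\cE=\CC$, and the degree of a reduced fraction is the larger of the degrees of its numerator and denominator.

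\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $k\geqslant1$, there is a quadratic model with $N=6k+2$ and at most two monomials in each right-hand side such that every generating set of $\cF_\Sigma$ contains a fraction whose numerator or denominator has at least $2^{k/2}$ monomials.
\item It is NP-hard to decide, given $\Sigma$ and $k$, whether $\cF_\Sigma$ is generated by functions of degree at most $k$.
\item Graph nonisomorphism reduces in polynomial time to deciding whether a given parameter is observable, to deciding whether $\cF_\Sigma\cap\CC(\bmu)\ne\CC$, and to deciding whether $\cF_\rho=\cF_\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take states $\bx_0,\dots,\bx_k$ of dimension two and $2\times2$ matrices of parameters $A_1,\dots,A_k$. Consider
\[
\bx_{j-1}'=A_j\bx_j\quad(1\leqslant j\leqslant k),\qquad\bx_k'=0,\qquad y=(1,0)\,\bx_0.
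\]
Then $\cF_\Sigma=\CC(P_0,\dots,P_k)$, where $P_j=(1,0)A_1\cdots A_j\bx_j$. A linear form in new variables with coprime coefficients is irreducible. By induction, the two entries of $(1,0)A_1\cdots A_j$ are irreducible and coprime for $j\geqslant1$, so $P_k$ is irreducible. It is multilinear with $2^k$ monomials, so its Newton polytope has $2^k$ vertices. A Minkowski sum has at least as many vertices as each summand. Hence every nonzero polynomial multiple of $P_k$ has at least $2^k$ monomials.

Put $\cK=\CC(P_0,\dots,P_{k-1})$; its elements do not involve $\bx_k$. Every generating set contains some $w=\varphi(P_k)$ with nonconstant $\varphi\in\cK(X)$. Suppose that $w=B/C$, where $B$ and $C$ have at most $t$ monomials each. Let $E$ be the Euler operator in $\bx_k$. Then
\[
P_k\,\varphi'(P_k)=Ew=\frac{C\cdot EB-B\cdot EC}{C^2}.
\]
The numerator and the denominator on the right have at most $t^2$ monomials each. The Laurent series of $X\varphi'(X)$ is nonzero and has no constant term, so it starts with $\gamma X^e$, where $0\ne\gamma\in\cK$ and $e\ne0$. Therefore the components of lowest degree in $\bx_k$ of this numerator and denominator have ratio $\gamma P_k^e$. One of them is divisible by $P_k$, and so $t^2\geqslant2^k$.

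(b) We use the familiar description of rational invariants of diagonal groups by exponent vectors (see, e.g.,~\cite{BGHR}). For a linear code $C\subseteq\mathbb F_2^N$, let $\cK_C$ be generated by $z_1^2,\dots,z_N^2$ and the squarefree monomials $\bz^\gamma$ with $\gamma$ in a basis of $C$. It is the observation field of the model with $\bF=0$ and these outputs. Its degree over $\CC(z_1^2,\dots,z_N^2)$ is $|C|$.

We claim that, for $k\geqslant2$, the field $\cK_C$ is generated in degree at most $k$ if and only if $C$ equals the span $C'$ of its words of weight at most $2k$. Splitting the support of such a word into halves gives a ratio of two monomials of degree at most $k$. These ratios and the $z_i^2$ generate $\cK_{C'}$. Conversely, let $A/B\in\cK_C$ be a nonzero reduced fraction of degree at most $k$. A sign change of the variables indexed by a word of $C^\perp$ fixes $A/B$, so it multiplies $A$ and $B$ by the same constant. Hence the exponents of any two monomials occurring in $A$ or $B$ differ modulo $2$ by a word of $C$, of weight at most $2k$. Dividing $A$ and $B$ by one of these monomials shows that $A/B\in\cK_{C'}$. This proves the claim.

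It is NP-complete to decide whether a linear system $Hv=\sigma$ over $\mathbb F_2$ in $e$ unknowns has a solution of weight at most a given $w\leqslant e$~\cite{BMT}. We may assume that the system is solvable. Choose $t\in\{e+4,e+5\}$ so that $t+w$ is even, and put $k=(t+w)/2$. Let
\[
C=\{(v,\tau,\dots,\tau)\in\mathbb F_2^{e+t}\mid Hv=\tau\sigma\}.
\]
The words with $\tau=0$ form a hyperplane in $C$ and have weight at most $e\leqslant2k$. So $C=C'$ exactly when some word with $\tau=1$ has weight at most $2k$, that is, when the system has a solution of weight at most $w$.

(c) Given graphs $\Gamma_1$ and $\Gamma_2$, add to each $\Gamma_i$ a vertex $o_i$ adjacent to all its vertices. Let $\Gamma$ be the disjoint union of the results, and let $N$ be its number of vertices. Take one variable for each vertex, with $z_{o_1}$ a parameter and the others constant states. Take the outputs
\[
\sum_vz_v^j\quad(1\leqslant j\leqslant N),\qquad\sum_{\{v,w\}\text{ an edge of }\Gamma}z_vz_w,\qquad z_{o_1}+z_{o_2}.
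\]
The power sums generate the field of symmetric functions. By Galois theory, $\cF_\Sigma=\CC(\bz)^G$, where $G$ is the group of automorphisms of $\Gamma$ preserving $\{o_1,o_2\}$. This group moves $o_1$ exactly when $\Gamma_1\cong\Gamma_2$. If it does not, $z_{o_1}$ is observable. If it does, every observable $\varphi(z_{o_1})$ equals $\varphi(z_{o_2})$ and is constant. This gives the first two reductions.

For the third, add a state $x$ with $x'=z_{o_1}$ and the output $x$. Then $\cF_0=\CC(\bz)^G(x)$, $\rho=0$, and $\cF_\Sigma=\cF_0(z_{o_1})$. So $\cF_0=\cF_\Sigma$ exactly when $\Gamma_1\not\cong\Gamma_2$.
\end{proof}

Whether a straight-line program computes a constant can be tested in randomized polynomial time. So, by (c), an analogue of Theorem~\ref{thm:main} for the smaller field $\cF_\Sigma\cap\CC(\bmu)$ of identifiable functions would solve graph isomorphism in randomized polynomial time. We leave open the exact complexity of deciding observability.

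\section{Examples}\label{sec:examples}

We show that the bounds of Theorem~\ref{thm:generate} are attained, and that the gains in the orders of differentiation can be large.

\begin{example}[The last generator is needed]\label{ex:sharp}
For $n\geqslant2$, consider
\[
x_i'=x_{i+1}\quad(1\leqslant i\leqslant n-2),\qquad x_{n-1}'=x_n^2,\qquad x_n'=1,\qquad y=x_1.
\]
With $\cE=\CC$ we have $\rho=n-1$ and $\cF_\rho=\CC(x_1,\dots,x_{n-1},x_n^2)$, whereas $\cF_\Sigma=\CC(\bx)$. So the order $\rho+1$ cannot be lowered.

The number $r+1$ cannot be lowered either. The function field of a smooth cubic threefold embeds in $\CC(z_1,z_2,z_3)$ and is not purely transcendental~\cite{CG}. Taking its generators as outputs and $\bF=0$ gives an observation field with $r=3$ that needs four generators.
\end{example}

\begin{example}[Logarithmic order]
Take a state $x_w$ for each binary word $w$ of length at most $k$, so that $N=2^{k+1}-1$. Put
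\[
x_w'=x_{w0}+u\,x_{w1}\quad(|w|<k),\qquad x_w'=0\quad(|w|=k),\qquad y=x_\varnothing.
\]
The space $W_j$ is spanned by the $x_w$ with $|w|\leqslant j$. For $\cE=\CC$, we get $r=N$ and $\rho=k$. By Lemma~\ref{lem:compare}, condition~\eqref{eq:profile} forces $h+1\geqslant N$, so~\cite[Theorem~4.12]{DPR} prescribes order at least $N$. Algorithm~\ref{alg:main} uses order $k+1=\log_2(N+1)$. The stopping rule of~\cite[Remark~4.21]{DPR} also reaches this order here, but it comes with no polynomial bound on the cost in general.
\end{example}

\begin{example}[No identifiable functions]
Consider
\[
x_1'=1,\quad x_2'=0,\qquad y_1=x_1,\quad y_2=x_2,\quad y_3=\sum_{j=0}^k(\alpha_jx_2+\beta_j)x_1^j.
\]
The observation field is generated by $x_1$, $x_2$, and the $\alpha_jx_2+\beta_j$. It is killed by each derivation $\partial/\partial\alpha_j-x_2\,\partial/\partial\beta_j$, so it contains no nonconstant function of the parameters. Thus~\cite[Corollary~4.17]{DPR} applies only with $\cE=\CC$, for which $\rho=k$.

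On the other hand, the equations $y_1'-1$, $y_2'$, and $y_3-\sum_j(\alpha_jy_2+\beta_j)y_1^j$ have the profile $(0,0,-1)$. The linear relations with constant coefficients among the monomials of the last equation are spanned by $y_2y_1^j=x_2y_1^j$ and $y_3=\sum_j(\alpha_jx_2+\beta_j)y_1^j$. Hence $\cE_\Psi$ is generated by $x_2$ and the $\alpha_jx_2+\beta_j$. Over this field, Theorem~\ref{thm:seeds} gives order at most one for every $k$.
\end{example}

\end{document}
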